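# The Magic of a Typical Superposition is Set by its Mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stabilizer Rényi entropy (SRE) of a random superposition is known at Rényi index $\alpha=2$, for ensembles obeying Schur's lemma, as the logarithm of an averaged witness. We determine the SRE of individual superpositions at every integer $\alpha\ge2$. For arbitrary components and weights with random phases, it is fixed up to $O(1)$ bits by the incoherent mixture of the components. For independent components from any ensemble, the mean witness is within a constant factor of a sum of three terms. Under Schur's condition, and away from one crossover, we find the exact coefficients of these terms and show that only the sum of the single-component witnesses fluctuates. The Jensen gap then vanishes for random stabilizer states and, at $\alpha=2$, for random Gaussian states. For random product states it can be extensive, and the SRE has a freezing transition that the averaged witness misses.

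*Introduction* — Magic, or non-stabilizerness, separates universal quantum computation from classically simulable Clifford circuits [1]. A convenient measure is the SRE [2], which is a magic monotone at integer $\alpha\ge2$ [3]. For a positive operator $\rho$ on $N$ qubits, define the witness and its entropy by

$$W_\alpha(\rho)=\sum_{P}|\mathrm{Tr}\,P\rho|^{2\alpha},\qquad M_\alpha(\rho)=\frac{N-\log_2W_\alpha(\rho)}{\alpha-1},\tag{1}$$

where $P$ runs over the $4^N$ Pauli strings. For a vector $u$ we insert $|u\rangle\langle u|$. On a unit vector $M_\alpha$ is the SRE. On a mixed state it is only a shorthand, not a measure of magic.

Heath, Urilyon, Quinn and Kells [4] studied the superposition

$$|\Psi\rangle=\sum_{i=1}^m z_i\sqrt{p_i}\,|\phi_i\rangle,\qquad \sum_ip_i=1,\tag{2}$$

with independent uniform phases $z_i$. Their components are drawn independently from an ensemble that obeys *Schur's condition*: its average state is maximally mixed on the sector, of dimension $D=2^N/n_{\rm fix}$, fixed by a group of $n_{\rm fix}$ Pauli strings. They found

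$$\langle W_2(\Psi)\rangle=c+b\|p\|_2^4+(a-b-c)\|p\|_4^4+O(D^{-1}),\tag{3}$$

with Haar floor $c=4n_{\rm fix}$ and ensemble constants $a,b$. Ref. [5] extended this law to entanglement and non-Gaussianity, and applied it to product states.

Both works quote the annealed entropy $N-\log_2\langle W_2\rangle$. Its distance from the mean SRE, the Jensen gap, was examined in Ref. [4] numerically for $N\le8$. Even for a single random Gaussian state, the best bound on the gap known to us is $O(\log N)$ [6]. Equation (3) therefore leaves open how much magic a typical superposition has.

In this Letter we answer that question at every integer $\alpha\ge2$. Let $\hat\Psi=\Psi/\|\Psi\|$. With no assumption on the components, we show that typical phases give

$$M_\alpha(\hat\Psi)=M_\alpha(\rho)+O(1),\qquad \rho=\sum_ip_i|\phi_i\rangle\langle\phi_i|.\tag{4}$$

Under Schur's condition we sharpen this to a law with vanishing error for individual samples.

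In related work, Sarma et al. [7] describe the equilibrium SRE of chaotic systems through the thermal Scrooge ensemble, and Chu and Kharel [8] study a phase-averaged SRE. Equation (4) is close in spirit to Ref. [7], but it holds for every $\rho$ and every decomposition of $\rho$.

*Non-stabilizer witness for individual $m$-component superpositions* — Fix an integer $\alpha\ge2$. The letters $K$ and $\gamma$ denote positive constants that depend only on $\alpha$ and may change from line to line. Write

$$w_i=p_i^{2\alpha}W_\alpha(\phi_i)$$

for the witness carried by component $i$ alone. The following three laws hold for all $N$, $m$ and $p$, and are proved in the Supplemental Material.

**Law I (arbitrary components).** For any unit vectors $\phi_i$, orthogonal or not,

$$\max\Big\{1,\sum_iw_i\Big\}\le W_\alpha(\rho)\le\mathbb E_zW_\alpha(\Psi)\le(2\sqrt2\,\alpha)^{2\alpha}\,W_\alpha(\rho),\tag{5}$$

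$$\Pr\nolimits_z\big[\,|M_\alpha(\hat\Psi)-M_\alpha(\rho)|>t\,\big]\le K2^{-\gamma t}\qquad(t>0).\tag{6}$$

Now draw the components independently from an ensemble with average state $\bar\rho$ and moments $\mu_k(P)=\mathbb E|\langle\phi|P|\phi\rangle|^k$. Set $a_\alpha=\sum_P\mu_{2\alpha}(P)$ and $b_\alpha=\sum_P\mu_2(P)^\alpha$, and define

$$A=a_\alpha\|p\|_{2\alpha}^{2\alpha},\quad B=b_\alpha\|p\|_2^{2\alpha},\quad C=W_\alpha(\bar\rho),\quad L=A+B+C.\tag{7}$$

**Law II (arbitrary ensembles).**

$$K^{-1}L\le\langle W_\alpha(\Psi)\rangle\le KL.\tag{8}$$

**Law III (Schur ensembles).** Let $(c_2,\kappa_2)=(4,6)$, and $(c_\alpha,\kappa_\alpha)=(1,(2\alpha-1)!!)$ for $\alpha\ge3$. Put $\epsilon=\min(A,B)/L$ and $\eta=\mathbb E[\max_iw_i]/L$. Under Schur's condition,

$$\mathbb E\Big|W_\alpha(\Psi)-c_\alpha n_{\rm fix}-\kappa_\alpha B-\sum_iw_i\Big|\le K(\epsilon+D^{-1})^\gamma L,\tag{9}$$

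$$\mathbb E\big|W_\alpha(\Psi)-\langle W_\alpha(\Psi)\rangle\big|\le K(\eta+D^{-1})^\gamma L.\tag{10}$$

Normalization is harmless here, because $\mathbb E(\|\Psi\|^2-1)^2=\sum_{i\ne j}p_ip_j/D\le1/D$.

The parameter $\epsilon$ is small except in the crossover where $A$ and $B$ are both comparable to $L$. Outside it, Eq. (9) splits the witness of each sample into the Haar floor, a deterministic excess $\kappa_\alpha B$, and the random sum $\sum_iw_i$. Inside it, Eq. (10) still gives self-averaging if no single component carries a finite share of the witness.

Two facts drive the proofs. First, $W_\alpha(u)^{1/4\alpha}$ is a norm on vectors, so the witness is a power of the norm of a sum of independent vectors. At $\alpha=2$ this is a multiple of the Gowers $U^3$ norm [9]. Second, interference between the components is controlled by the inequality

$$\sum_P[\mathrm{Tr}(\rho P\rho P)]^\alpha\le W_\alpha(\rho).$$

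Some restriction on $\alpha$ is necessary: Eq. (4) can fail by an extensive amount whenever $\alpha>1$ and $2\alpha$ is not an integer.

Law I also limits how fast random-phase superposition can create magic. Since $\|p\|_{2\alpha}^{2\alpha}\ge m^{1-2\alpha}$, the typical gain over the most magical component is at most $\frac{2\alpha-1}{\alpha-1}\log_2m+O(1)$.

For the examples we need one more estimate. Hölder's inequality gives $\|p\|_2^2\le(\|p\|_{2\alpha}^{2\alpha})^{1/(2\alpha-1)}$, and $L\ge\max(1,A)$. Hence, for all weights,

$$\epsilon\le B/L\le b_\alpha\,a_\alpha^{-\alpha/(2\alpha-1)}.\tag{11}$$

*SRE for superpositions of typical stabilizer states* — Here $a_\alpha=2^N$ and $b_\alpha\le2$, so $\epsilon$ is exponentially small. Uniformly in $m$ and $p$, with probability at least $1-K2^{-\gamma N}$,

$$M_\alpha(\hat\Psi)=-\frac{1}{\alpha-1}\log_2\Big(\sum_ip_i^{2\alpha}+c_\alpha2^{-N}\Big)+O(2^{-\gamma N}).\tag{12}$$

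The mean SRE obeys the same formula, so the Jensen gap is exponentially small. Equal weights attain the largest slope allowed by Law I, and approach the Haar value at $m\sim2^{N/(2\alpha-1)}$.

Random computational-basis states instead need $m\sim2^{N/\alpha}$. No Schur ensemble is slower, since $a_\alpha,b_\alpha\le2^N$ always.

*SRE for superpositions of typical Gaussian states* — For Gaussian states of fixed parity, $n_{\rm fix}=2$, $a_2\simeq\frac{\sqrt\pi}{4}N^{3/2}$ and $b_2\simeq\sqrt{\pi N}$ [4,11]. By Eq. (11), the $b$ term of Eq. (3) has relative size $O(N^{-1/2})$ for every $m$. We also show that the witness of one Gaussian state has relative variance $O(1/N)$. Consequently, with probability at least $1-KN^{-\gamma}$ and also in the mean,

$$M_2(\hat\Psi)=N-\log_2\Big(8+\tfrac{\sqrt\pi}{4}N^{3/2}\|p\|_4^4\Big)+O(N^{-\gamma}).\tag{13}$$

At $m=1$ this replaces the $O(\log N)$ bound of Ref. [6] on the $\alpha=2$ Jensen gap by one that vanishes.

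*SRE for superpositions of typical product states* — Products of Haar-random qubits obey Schur's condition. With $m=\lceil2^{\nu N}\rceil$ equal weights, their annealed SRE density is $\min\{1,\log_2\frac54+3\nu\}$, by Eq. (3) and Ref. [5]. This is not always the typical value.

Let $\omega=1+n_x^4+n_y^4+n_z^4$ for a uniform Bloch vector $\mathbf n$, and let $\Lambda(s)=\log_2\mathbb E\,\omega^s$. For $\nu>0$ we find, in probability,

$$\frac{M_2(\hat\Psi)}{N}\to\min\{1,\,1+4\nu-\psi(\nu)\},\qquad\psi(\nu)=\min_{0<s\le1}\frac{\nu+\Lambda(s)}{s}.\tag{14}$$

The annealed formula corresponds to $s=1$, which is the minimizer only for $\nu\ge\nu_c=\Lambda'(1)-\Lambda(1)>0$. Below $\nu_c$, the mean witness comes from components too rare to appear in the sample, and Eq. (3) underestimates the SRE by an extensive amount. This is the freezing transition of Derrida's random energy model [12].

*Conclusions* — At integer $\alpha\ge2$, the SRE of a random-phase superposition is fixed to within a constant by its mixture. The floor-plus-excess structure of Ref. [4] survives at all these indices and for all ensembles. Under Schur's condition and outside the crossover, the mean witness describes typical states precisely when the fluctuations of $\sum_iw_i$ are negligible beside it. Inside the crossover, we have determined the mean witness for $\alpha\ge3$ only up to a constant factor. We have not optimized $K$ or $\gamma$.

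## References

[1] D. Gottesman, arXiv:quant-ph/9807006; S. Bravyi and A. Kitaev, Phys. Rev. A **71**, 022316 (2005).

[2] L. Leone, S. F. E. Oliviero and A. Hamma, Phys. Rev. Lett. **128**, 050402 (2022).

[3] L. Leone and L. Bittel, Phys. Rev. A **110**, L040403 (2024).

[4] J. T. Heath, A. Urilyon, D. Quinn and G. Kells, *Typical Superpositions are Magical*, arXiv:2610.22476.

[5] G. Kells, D. Quinn, J. T. Heath and A. Urilyon, *The Steep Approach to Haar*, arXiv:2612.49096.

[6] X. Turkeshi, P. Sierant and P. S. Tarabunga, arXiv:2609.15739.

[7] S. Sarma, T. Haug, J. Preskill and W.-K. Mok, arXiv:2608.22939.

[8] J. Chu and S. Kharel, arXiv:2610.18955.

[9] S. Arunachalam and A. Dutt, arXiv:2408.06289.

[10] H. Zhu, R. Kueng, M. Grassl and D. Gross, arXiv:1609.08172.

[11] P. Sierant, X. Turkeshi and P. S. Tarabunga, arXiv:2603.12392.

[12] B. Derrida, Phys. Rev. B **24**, 2613 (1981).

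[13] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991).

[14] A. Bonami, Ann. Inst. Fourier **20**, 335 (1970).

[15] H. P. Rosenthal, Israel J. Math. **8**, 273 (1970).

[16] S. Boucheron, O. Bousquet, G. Lugosi and P. Massart, Ann. Probab. **33**, 514 (2005).

[17] D. C. Ullrich, Israel J. Math. **62**, 56 (1988).

[18] G. F. Bachelis, Quart. J. Math. **24**, 119 (1973).

---

# Supplemental Material

We drop the index on $W_\alpha$ and use the following symbols.

| Symbol | Meaning |
|---|---|
| $q,\ r$ | $2\alpha,\ 4\alpha$ |
| $v_i$ | $\sqrt{p_i}\,\phi_i$, so that $w_i=W(v_i)$ |
| $x_{uv}(P),\ x_u(P)$ | $\langle u\vert P\vert v\rangle,\ \langle u\vert P\vert u\rangle$ |
| $\sigma_{\rm diag},\ \sigma_{\rm off}$ | $\sum_ix_{v_i},\ \sum_{i\ne j}\bar z_iz_jx_{v_iv_j}$, whose sum is $x_\Psi$ |
| $\Vert x\Vert_q$ | $\ell^q$ norm over Pauli strings |
| $\Vert F\Vert_{L^k}$ | $(\mathbb E\vert F\vert^k)^{1/k}$ |
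| $\asymp$ | equal up to a factor $K$ |

We use four standard inequalities.

- *Kahane* [13]. For any norm and fixed vectors $v_i$, the variable $F=\|\sum_iz_iv_i\|$ obeys $\|F\|_{L^r}\le K\,\mathbb EF$.
- *Bonami* [14]. A degree-two polynomial $f$ in independent signs obeys $\|f\|_{L^q}\le(q-1)\|f\|_{L^2}$.
- *Rosenthal* [15]. Independent centered scalars obey $\mathbb E|\sum_i\xi_i|^q\asymp(\sum_i\mathbb E|\xi_i|^2)^\alpha+\sum_i\mathbb E|\xi_i|^q$.
- *Efron–Stein and its moment form* [16]. Let $F$ be a function of independent variables, and let $F^{(i)}$ be its value after resampling the $i$-th. Put $V=\sum_i\mathbb E'(F-F^{(i)})_+^2$, where $\mathbb E'$ averages over the new variable. Then $\mathrm{Var}F\le\mathbb EV$ and $\|(F-\mathbb EF)_+\|_{L^r}^2\le3r\|V\|_{L^{r/2}}$.

## I. SRE for a generic superposition

### A. Positivity and the witness norm

Let a bar denote complex conjugation, and define

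$$\Omega=\sum_P(P\otimes\bar P)^{\otimes\alpha},\qquad\Omega'=\sum_PP^{\otimes4}\otimes(P\otimes\bar P)^{\otimes(\alpha-2)}.$$

A product of two Pauli strings is a Pauli string times a fourth root of unity. That phase cancels in both $P^{\otimes4}$ and $P\otimes\bar P$. In each sum the summands therefore form a group, so $\Omega$ and $\Omega'$ are $4^N$ times orthogonal projectors, as is familiar for $\sum_PP^{\otimes4}$ [10]. We draw four consequences.

**The norm.** Put $\mathbf u=u\otimes\bar u$ and $\mathbf v=v\otimes\bar v$. Both $\langle\mathbf u|P\otimes\bar P|\mathbf v\rangle$ and $\langle\mathbf v|P\otimes\bar P|\mathbf u\rangle$ equal $|x_{uv}|^2$. For $0\le k\le\alpha$, the Cauchy–Schwarz inequality for $\Omega$ gives

$$\begin{aligned}\|x_{uv}\|_q^q&=\langle\mathbf u^{\otimes k}\mathbf v^{\otimes(\alpha-k)}|\Omega|\mathbf v^{\otimes k}\mathbf u^{\otimes(\alpha-k)}\rangle\\&\le\Big(\sum_Px_u^{2k}x_v^{q-2k}\Big)^{1/2}\Big(\sum_Px_v^{2k}x_u^{q-2k}\Big)^{1/2}.\end{aligned}\tag{S1}$$

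Define $\|u\|_\star=W(u)^{1/r}$. The case $k=0$ reads $\|x_{uv}\|_q\le\|u\|_\star\|v\|_\star$. Since $x_{u+v}=x_u+x_v+2\,\mathrm{Re}\,x_{uv}$,

$$\|u+v\|_\star^2=\|x_{u+v}\|_q\le(\|u\|_\star+\|v\|_\star)^2 .$$

Thus $\|\cdot\|_\star$ is a norm, and $W$ is convex on vectors.

**Near-additivity.** Let

$$G(u,v)=\sum_P\big(x_u^2x_v^{q-2}+x_v^2x_u^{q-2}\big),$$

which is at most $W(u)+W(v)$ by Young's inequality. The case $k=1$ of (S1) gives $\|x_{uv}\|_q^q\le G$.

The cross terms of $\|x_u+x_v\|_q^q$ are bounded by $K\sum_P(|x_u||x_v|^{q-1}+|x_v||x_u|^{q-1})$. By Cauchy–Schwarz this is at most $KG^{1/2}[W(u)+W(v)]^{1/2}$. Adding $2\,\mathrm{Re}\,x_{uv}$ changes the $\ell^q$ norm by at most $2G^{1/q}$. Therefore

$$|W(u+v)-W(u)-W(v)|\le K\,G(u,v)^{1/q}\,[W(u)+W(v)]^{1-1/q}.\tag{S2}$$

**Superadditivity on mixtures.** For positive $\rho_1,\rho_2$, expand $W(\rho_1+\rho_2)$ binomially. Because $q\ge4$, each monomial $(\mathrm{Tr}P\rho_1)^k(\mathrm{Tr}P\rho_2)^{q-k}$ is a product of four single traces and $\alpha-2$ squared traces. A squared trace equals $\mathrm{Tr}[(\rho_j\otimes\overline{\rho_j})(P\otimes\bar P)]$. The sum of the monomial over $P$ is then the trace of $\Omega'$ against a positive operator, so it is nonnegative. Hence

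$$W(\rho_1+\rho_2)\ge W(\rho_1)+W(\rho_2).\tag{S3}$$

**The interference bound.** Let $g(P)=\mathrm{Tr}(\rho P\rho P)\ge0$. In terms of the vectorized operator $|\rho\rangle$, we have $g(P)=\langle\rho|P\otimes\bar P|\rho\rangle$.

Let $\Theta=\rho^{\otimes4}\otimes(|\rho\rangle\langle\rho|)^{\otimes(\alpha-2)}$, and let $\pi$ be the permutation $(12)(34)$ of the first four factors. Since $\pi$ is a Hermitian involution commuting with $\Omega'$, the operator $\Omega'(1-\pi)$ is positive. So

$$\sum_Pg^\alpha=\mathrm{Tr}(\Theta\Omega'\pi)\le\mathrm{Tr}(\Theta\Omega')=\sum_P(\mathrm{Tr}P\rho)^4g^{\alpha-2}.$$

By Hölder's inequality the right side is at most $W(\rho)^{2/\alpha}(\sum_Pg^\alpha)^{1-2/\alpha}$. We conclude that

$$\boxed{\sum_P[\mathrm{Tr}(\rho P\rho P)]^\alpha\le W(\rho).}\tag{S4}$$

### B. Arbitrary components: Laws I and II

**The phase average.** The first inequality in Eq. (5) follows from the term $P=I$ and from (S3). The second is Jensen's inequality, because $\mathbb E_zx_\Psi=\sigma_{\rm diag}=\mathrm{Tr}P\rho$.

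For the third, multiply the $z_i$ by independent random signs, which leaves their law unchanged. In these signs $\sigma_{\rm off}(P)$ has degree two, and its mean square is at most $2\sum_{i\ne j}|x_{v_iv_j}|^2\le2g(P)$. Bonami's inequality and (S4) give

$$\mathbb E_z\|\sigma_{\rm off}\|_q^q\le[\sqrt2(q-1)]^q\,W(\rho).$$

Minkowski's inequality and $1+\sqrt2(q-1)\le\sqrt2\,q$ complete the proof of Eq. (5).

**Small values are unlikely.** For any complex norm and $F=\|\sum_iz_iv_i\|$, we claim that

$$\Pr[F\le\delta\,\mathbb EF]\le K\delta^{2/5}\qquad(0<\delta\le\tfrac12).\tag{S5}$$

Estimates of this kind go back to Ullrich [17], and we include a short proof. Let $\tau^2=\max_\ell\sum_i|\ell(v_i)|^2$, over complex linear functionals of norm one. Choosing $\ell$ with $\ell(\sum_iz_iv_i)=F$ shows that $F-F^{(i)}\le2|\ell(v_i)|$, so $\mathrm{Var}F\le4\tau^2$. If $\tau\le\delta^{1/5}\mathbb EF$, Chebyshev's inequality gives (S5).

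Otherwise, take the $\ell$ that attains $\tau$, and put $\lambda_i=\ell(v_i)/\tau$. Then $\sum_i|\lambda_i|^2=1$, and the event in (S5) forces $|\sum_iz_i\lambda_i|\le\delta^{4/5}$. There are two cases.

- If some $|\lambda_i|\ge\delta^{2/5}$, condition on the other phases. The event confines $z_i$ to a disc of radius $\delta^{2/5}$, which has probability at most $K\delta^{2/5}$.
- If not, apply the Berry–Esseen theorem to $\mathrm{Re}\sum_iz_i\lambda_i$. Its variance is $\frac12$ and the third absolute moments of its terms sum to at most $\delta^{2/5}$. The probability is at most $K(\delta^{4/5}+\delta^{2/5})$.

**Proof of Eq. (6).** Kahane's inequality and Eq. (5) give $\mathbb E_z\|\Psi\|_\star\asymp W(\rho)^{1/r}$. Likewise $\mathbb E_z\|\Psi\|\asymp1$, since $\mathbb E_z\|\Psi\|^2=1$. Now write

$$\log_2\frac{W(\hat\Psi)}{W(\rho)}=r\log_2\frac{\|\Psi\|_\star}{W(\rho)^{1/r}}-r\log_2\|\Psi\|.$$

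Each term on the right has an exponential upper tail by Markov's inequality, and an exponential lower tail by (S5). This proves Law I.

**Proof of Eq. (8).** By Eq. (5), $\langle W(\Psi)\rangle\asymp\sum_P\mathbb E\,\sigma_{\rm diag}^q$. With $\bar x=\mathrm{Tr}P\bar\rho$, Rosenthal's inequality gives

$$\mathbb E\,\sigma_{\rm diag}^q\asymp\bar x^{\,q}+\|p\|_2^q\,[\mathbb E(x_\phi-\bar x)^2]^\alpha+\|p\|_q^q\,\mathbb E(x_\phi-\bar x)^q.$$

Because $\|p\|_q\le\|p\|_2\le1$, the first term absorbs the cost of replacing centered moments by $\mu_2$ and $\mu_q$. Summing over $P$ proves Law II.

### C. The mean witness under Schur's condition

A Clifford unitary maps the symmetry sector to $\mathbb C^D\otimes|0\cdots0\rangle$. Discarding the fixed qubits divides each of $W$, $w_i$, $A$, $B$ and $C$ by $n_{\rm fix}$. In this subsection and the next we may therefore take $n_{\rm fix}=1$, $\bar\rho=I/D$ and $C=1$.

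Call a quantity *negligible* if its modulus is at most $K(\epsilon+D^{-1})^\gamma L$. We show that

$$\langle W(\Psi)\rangle-c_\alpha-\kappa_\alpha B-A\quad\text{is negligible.}\tag{S6}$$

Since $a_\alpha,b_\alpha\ge1$, we have $\|p\|_q^q\le\min(A,B)=\epsilon L$. Hence $\|p\|_2^2\le(\epsilon L)^{1/(q-1)}$ is negligible.

Define $t_k(P)=\|p\|_k^k\,\mu_k(P)$ and $T_k=\sum_Pt_k^{q/k}$, so that $T_2=B$ and $T_q=A$. For $2\le k\le q$, log-convexity in $k$ gives $t_k\le t_2^{(q-k)/(q-2)}t_q^{(k-2)/(q-2)}$. Hölder's inequality then yields

$$T_k\le B^{\theta_k}A^{1-\theta_k},\qquad\theta_k=\frac{2(q-k)}{k(q-2)}.\tag{S7}$$

So $T_k\le L$ always, and $T_k$ is negligible for $2<k<q$. If integers $k_j\ge2$ sum to $q$, then

$$\sum_P\prod_jt_{k_j}\le\prod_jT_{k_j}^{k_j/q},\tag{S8}$$

which is negligible as soon as one $k_j$ lies strictly between $2$ and $q$.

**The case $\alpha=2$.** We use Eq. (3), which is derived in the Supplemental Material of Ref. [4] with $a=a_2$, $c=4$ and $b=6b_2-12+12\beta$, where $|\beta|\le1$. Its right side differs from $4+6B+A$ by $O(\|p\|_2^4+b_2\|p\|_4^4+D^{-1})$. As $b_2\|p\|_4^4\le\min(A,B)$, this proves (S6).

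**The diagonal part for $\alpha\ge3$.** The identity string contributes $1$ to $W(\rho)$, and its contributions to $A$ and $B$ are negligible. For $P\ne I$, the variables $x_{v_i}(P)$ are independent and centered. Expand $\mathbb E\,\sigma_{\rm diag}^q$ according to which of the $q$ indices coincide.

- Partitions with a singleton vanish.
- The one-block partition gives $t_q$.
- Each of the $(q-1)!!$ pairings gives $t_2^\alpha$, up to an error at most $Kt_4t_2^{\alpha-2}$ from requiring distinct indices.
- Every other partition is bounded by a product $\prod_jt_{k_j}$ with some $2<k_j<q$.

By (S8), $\langle W(\rho)\rangle-1-A-(q-1)!!\,B$ is negligible.

**The off-diagonal part for $\alpha\ge3$.** Let $S$ be a uniformly random set of indices, and let $\Psi_S$ be the corresponding partial sum. Then $\sigma_{\rm off}=4\,\mathbb E_S\langle\Psi_S|P|\Psi_{S^c}\rangle$. Schur's condition gives $\mathbb E|\langle v_i|P|u\rangle|^2=p_i\|u\|^2/D$ for fixed $u$, and Kahane's inequality gives $\mathbb E\|\Psi_{S^c}\|^q\le K$.

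Use Jensen's inequality in $S$. Then apply Rosenthal's inequality twice: to the sum over $i\in S$ at fixed $\Psi_{S^c}$, and to the sum over $j\notin S$ at fixed $v_i$. The result is

$$\mathbb E\,\sigma_{\rm off}^q\le K\Big[D^{-\alpha}+\Big(\sum_ip_i^\alpha\Big)^2\,\mathbb E|\langle\phi_1|P|\phi_2\rangle|^q\Big].$$

By (S1) with $k=1$, we have $\mathbb E\|x_{\phi_1\phi_2}\|_q^q\le\sum_P\mu_2\mu_{q-2}$. Also $(\sum_ip_i^\alpha)^2\le\|p\|_2^2\|p\|_{q-2}^{q-2}$. Therefore

$$\mathbb E\|\sigma_{\rm off}\|_q^q\le K\Big[D^{2-\alpha}+\sum_Pt_2t_{q-2}\Big],$$

which is negligible by (S8). Finally, Minkowski's inequality and Law II give

$$|\langle W(\Psi)\rangle-\langle W(\rho)\rangle|\le K\big(\mathbb E\|\sigma_{\rm off}\|_q^q\big)^{1/q}L^{1-1/q}.$$

This completes the proof of (S6).

### D. Fluctuations: Law III

Let $y_i$ equal either $z_iv_i$ or $0$, according to a rule that depends only on $i$ and $\phi_i$, and let $Y=\sum_iy_i$. Averaging $\Psi$ over the phases of the deleted terms gives $Y$. By convexity and Law II,

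$$\mathbb EW(Y)\le\langle W(\Psi)\rangle\le KL.\tag{S9}$$

**Concentration.** We claim that

$$\mathbb E|W(Y)-\mathbb EW(Y)|\le K\Big(\frac{\mathbb E\max_iW(y_i)}{L}+\frac1D\Big)^\gamma L.\tag{S10}$$

With no deletions, this is Eq. (10).

Write $F=\|Y\|_\star=\max_\ell\ell(Y)$, where $\ell=\mathrm{Re}\langle u|\,\cdot\,\rangle$ runs over real functionals of dual norm at most one. Parseval's identity gives $W(u)\le D\|u\|^r$. Hence $\|u\|^2=\ell(u)\le\|u\|_\star\le D^{1/r}\|u\|$. Schur's condition now shows that every functional has a small variance:

$$\sum_i\mathbb E\,\ell(y_i)^2\le\|u\|^2/D\le D^{2/r-1}\le D^{-3/4}.$$

Put $\Sigma=\max_\ell\sum_i\ell(y_i)^2$ and $F_{\max}=\max_i\|y_i\|_\star$. Testing $F-F^{(i)}$ against the maximizing functional gives $V\le\Sigma+D^{-3/4}$.

Next we use symmetrization with independent signs $s_i$, followed by the contraction principle [13, Lemma 6.3 and Theorem 4.12]. The latter applies because $t\mapsto t^2$ is $2F_{\max}$-Lipschitz on $[-F_{\max},F_{\max}]$. Since $\sum_is_iy_i$ has the law of $Y$,

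$$\begin{aligned}\|\Sigma\|_{L^{r/2}}&\le D^{-3/4}+2\Big\|\max_\ell\Big|\sum_is_i\ell(y_i)^2\Big|\Big\|_{L^{r/2}}\\&\le D^{-3/4}+8\|F_{\max}\|_{L^r}\|F\|_{L^r}.\end{aligned}$$

The moment form of the Efron–Stein inequality then gives

$$\|(F-\mathbb EF)_+\|_{L^r}^2\le K\big(D^{-3/4}+\|F_{\max}\|_{L^r}\|F\|_{L^r}\big).$$

Since $W(Y)=F^r$ and $(\mathbb EF)^r\le\mathbb EF^r$,

$$\mathbb E|W(Y)-\mathbb EW(Y)|\le2\,\mathbb E\big(F^r-(\mathbb EF)^r\big)_+\le2r\|F\|_{L^r}^{r-1}\|(F-\mathbb EF)_+\|_{L^r}.$$

Inserting (S9) and $L\ge1$ proves (S10).

**Removing the large components.** Let $Z=W(\Psi)-\sum_iw_i$. By (S6), Eq. (9) follows once $\mathbb E|Z-\mathbb EZ|$ is shown to be negligible. If $A\le B$, then $\mathbb E\sum_iw_i=\epsilon L$ and $\eta\le\epsilon$, so Eq. (10) suffices.

Suppose then that $B\le A$. In this case (S7) gives $T_k\le\epsilon^\gamma L$ for all $2\le k<q$. Fix $\delta\in(0,1]$. Call component $i$ *large* if $w_i>\delta L$, and form $Y$ by deleting the large components. Their expected number is at most $1/\delta$.

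Put $Z'=W(Y)-\sum_iW(y_i)$. The sum $\sum_iW(y_i)$ has variance at most $\delta L^2$. Together with (S10), this gives

$$\mathbb E|Z'-\mathbb EZ'|\le K(\delta+D^{-1})^\gamma L.\tag{S11}$$

Now restore the large components one at a time. The vector $Y_i=\sum_{j<i}z_jv_j+\sum_{j>i}y_j$ is independent of component $i$ and obeys (S9). Telescoping gives

$$Z-Z'=\sum_{i\ \rm large}\big[W(Y_i+z_iv_i)-W(Y_i)-w_i\big].$$

By (S2) and Hölder's inequality,

$$\mathbb E|Z-Z'|\le K\Big(\sum_i\mathbb E\,G(Y_i,v_i)\Big)^{1/q}\Big(\mathbb E\sum_{i\ \rm large}[W(Y_i)+w_i]\Big)^{1-1/q}.$$

By independence, the second bracket is at most $KL/\delta$. The first consists of two sums, with $k=2$ and $k=q-2$, each of which obeys

$$\sum_i\sum_Pp_i^k\mu_k(P)\,\mathbb E\,x_{Y_i}(P)^{q-k}\le T_k^{k/q}(KL)^{1-k/q}\le K\epsilon^\gamma L.$$

Thus $\mathbb E|Z-Z'|\le K\epsilon^{\gamma_0}L/\delta$ for some $\gamma_0>0$ depending only on $\alpha$. Choosing $\delta=\epsilon^{\gamma_0/2}$ and combining with (S11) proves Law III.

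### E. Failure at fractional indices

Let $q=2\alpha>2$ not be an integer. We adapt the classical counterexamples to the Hardy–Littlewood majorant property [18]. Choose $k\ge5$ with $\binom qk<0$. On $k-1$ qubits, let $e_1,\dots,e_{k-1}$ be the unit bit strings and let $e_k$ be their sum. Define

$$u_\pm=|0\rangle+\sqrt t\,\big(|e_1\rangle+\dots+|e_{k-1}\rangle\pm|e_k\rangle\big).$$

The pairwise sums of the $k+1$ labels are distinct, so a bit-flip pattern connects at most one pair of labels. Among the strings with that pattern, the two matrix elements add for one half and cancel for the other. Non-diagonal strings therefore contribute equally to $W(u_+)$, $W(u_-)$ and $\|x_{u_+u_-}\|_q^q$.

On a uniformly random diagonal string, $x_{u_\pm}=f_+$ and $x_{u_+u_-}=f_-$, where

$$f_\pm=1+t\,(s_1+\dots+s_{k-1}\pm s_1\cdots s_{k-1})$$

and the $s_j$ are independent signs. The binomial series gives

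$$\mathbb Ef_-^q-\mathbb Ef_+^q=-2\,k!\tbinom qk\,t^k+O(t^{k+1}),$$

which is positive for small $t$. Hence $\|x_{u_+u_-}\|_q^q=(1+\delta)W(u_\pm)$ for some $\delta>0$.

Let $\phi_1,\phi_2$ be the normalized $n$-fold tensor powers of $u_\pm$, with equal weights and relative phase $\theta$. Convexity gives $W(\rho)\le W(\phi_1)$. Every $x_{\phi_1\phi_2}(P)$ is real or imaginary, so

$$\|\sigma_{\rm off}\|_q^q\ge\min(|\cos\theta|,|\sin\theta|)^q\,(1+\delta)^nW(\phi_1).$$

For almost every $\theta$, the difference $M_\alpha(\rho)-M_\alpha(\hat\Psi)$ therefore grows linearly in $n$.

## II. Four cases of typical superpositions

### Case 1: Random stabilizer states

Every component has $W(\phi)=2^N$, so $\sum_iw_i=A$ in every sample. For $P\ne I$ we have $\mu_2(P)=1/(2^N+1)$, so $b_\alpha\le2$. Equation (11) gives $\epsilon\le B/L\le2^{1-N/2}$, and Eq. (9) becomes

$$\mathbb E|W(\Psi)-c_\alpha-A|\le K2^{-\gamma N}(c_\alpha+A).$$

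Markov's inequality and the bound on $\|\Psi\|^2-1$ give Eq. (12). Since $0\le M_\alpha(\hat\Psi)\le N$, the exceptional samples change the mean by an exponentially small amount.

### Case 2: Random Gaussian states

Here $\alpha=2$, $b_2=4^N/\binom{2N}{N}$ and $a_2=\frac{(N+1)(N+2)}{2(2N+1)}b_2$ [4,11]. We compute the variance of $W(\phi)$ from an integral over replica rotations. Ref. [6] uses an integral of this type for the mean witness of Slater determinants.

**The replica integral.** A Pauli string exchanges the two parity sectors and preserves $W$, so we may average over both. Regard $k$ replicas as $kN$ fermionic modes. Each of the $N$ sites then carries the exterior algebra of $\mathbb C^k$, on which a rotation $R\in SO(k)$ of the replicas acts as $U(R)$.

The average of $(|\phi\rangle\langle\phi|)^{\otimes k}$ is the normalized projector onto the $SO(k)$-invariant vectors [11]. It is therefore proportional to $\int U(R)^{\otimes N}dR$.

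Let $\gamma_\mu^a$ be the Majorana operators of replica $a$, and put $\Gamma_\mu=\gamma_\mu^1\gamma_\mu^2\gamma_\mu^3\gamma_\mu^4$. Expanding over Majorana strings shows that $W(\phi)$ is the expectation of $\prod_{\mu=1}^{2N}(1+\Gamma_\mu)$ in $\phi^{\otimes4}$. On one site, $(1+\Gamma_1)(1+\Gamma_2)=4\Pi$, where $\Pi$ is a projector of rank four. For $n=1,2$ we obtain

$$\mathbb E\,W(\phi)^n=\frac{\int_{SO(4n)}\big[4^{-n}\,\mathrm{Tr}\,U(R)\Pi^{\otimes n}\big]^NdR}{\int_{SO(4n)}\big[16^{-n}\,\mathrm{Tr}\,U(R)\big]^NdR}.\tag{S12}$$

**The maxima.** Both brackets are real and have modulus at most one. In the denominator, equality holds only at $R=1$.

For the numerator, note that $\Gamma_1\Gamma_2$ is the parity of the site, and that $\Gamma_1$ acts in each degree as the Hodge star up to a sign. The range of $\Pi$ is thus spanned by one of the two vectors $1\pm\mathrm{vol}$, together with the three two-forms of one duality type. Let $H\cong SU(2)$ be the subgroup of $SO(4)$ that fixes these two-forms.

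The bracket has modulus one only if $U(R)$ is a scalar on the range of $\Pi^{\otimes n}$. That scalar is $1$, because the range contains a vector with a nonzero component of degree zero. As $U(R)$ preserves degree, $R$ must then fix the three two-forms of each group of four replicas. This means $R\in H^n$. Conversely, $H^n$ fixes the range pointwise, so the bracket is invariant under multiplication by $H^n$.

**The Hessians.** On one site the generators are $J_{ab}=\frac12(\gamma_1^a\gamma_1^b+\gamma_2^a\gamma_2^b)$. The Hessian of the numerator bracket is $4^{-n}\mathrm{Tr}(J_{ab}J_{cd}\Pi^{\otimes n})$. It is negative definite transverse to $H^n$, since a null direction annihilates the range of $\Pi^{\otimes n}$.

For $n=2$, the only non-constant Majorana monomials of degree at most four in $\Pi\otimes\Pi$ are the $\Gamma_\mu$ of the two groups. Consequently, in both numerator and denominator, the Hessian splits into two copies of the $n=1$ Hessian and a block for the 16 generators that mix the groups. Only the constant monomial contributes to that block, so it is the same in numerator and denominator.

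In Laplace's method the mixed block cancels from (S12). What remains is the square of the leading term for $n=1$. Hence

$$\boxed{\mathbb E\,W(\phi)^2=a_2^2\,[1+O(1/N)].}$$

It follows that $\mathrm{Var}\sum_iw_i\le KA^2/N$ for all weights. Equations (9) and (11) now give Eq. (13) with probability at least $1-KN^{-\gamma}$.

The exceptional samples do not affect the mean. On one side, $M_2\le N$ can exceed the right side of Eq. (13) by only $O(\log N)$. On the other, Eq. (6) and Markov's inequality for $W(\rho)$ give an exponential tail.

### Case 3: Random computational-basis states

Here $a_\alpha=b_\alpha=2^N$, so equal weights give $\epsilon\le A/B=m^{1-\alpha}$. As $m,N\to\infty$ at any relative rate, Eq. (9) yields, in probability,

$$W(\hat\Psi)=[1+o(1)]\,\big(c_\alpha+\kappa_\alpha2^Nm^{-\alpha}\big).$$

### Case 4: Random product states

At $\alpha=2$, $W(\phi)$ is a product of $N$ independent copies of $\omega\in[\frac43,2]$, with $\mathbb E\omega=\frac85$. Also $b_2=(4/3)^N$. By Law I, Eq. (14) is equivalent to

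$$N^{-1}\log_2W(\rho)\to\max\{0,\ \psi(\nu)-4\nu\}\quad\text{in probability.}\tag{S13}$$

The function $I(s)=s\Lambda'(s)-\Lambda(s)$ increases strictly from $I(0)=0$. The minimizer $s_*$ in Eq. (14) solves $I(s_*)=\nu$ when $\nu<\nu_c=I(1)$, and equals $1$ otherwise. In both cases $\psi=\nu-I(s_*)+\Lambda'(s_*)$.

**Lower bound.** Take $0<s<s_*$. By Cramér's theorem, $W(\phi)\ge2^{N\Lambda'(s)}$ with probability $2^{-NI(s)+o(N)}$. As $I(s)<\nu$, with probability tending to one there are $2^{N[\nu-I(s)]+o(N)}$ such components. Letting $s\uparrow s_*$ and using $W(\rho)\ge\max\{1,\sum_iw_i\}$ gives the lower bound in (S13).

**Upper bound.** Fix $\delta>0$ and put $h=2^{N(\psi+\delta)}$. Then $m\,\mathbb E[W(\phi)^{s_*}]\,h^{-s_*}\to0$. So with probability tending to one, every component has $W(\phi_i)\le h$.

Conditioned on this event, the components remain independent and identically distributed. Their ensemble is Pauli invariant, so $C=1$. For large $N$, the bound $W\le h^{1-s_*}W^{s_*}$ gives $A\le Khm^{-4}$, and also $B\le K(4/3)^Nm^{-2}$. Equations (5) and (8) and Markov's inequality give, with probability tending to one,

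$$N^{-1}\log_2W(\rho)\le\max\{0,\ \psi+\delta-4\nu,\ \log_2\tfrac43-2\nu\}+o(1).$$

It remains to drop the last entry. Concavity of the logarithm on $[\frac43,2]$ gives

$$\Lambda'(0)=\mathbb E\log_2\omega\ge\tfrac35\log_2\tfrac43+\tfrac25>\tfrac32\log_2\tfrac43 .$$

Since $\psi\ge\nu+\Lambda'(0)$, we have $\psi-4\nu\ge\frac32(\log_2\frac43-2\nu)$. The last entry therefore never exceeds the maximum of the other two. Letting $\delta\to0$ proves (S13), and with it Eq. (14).
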